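\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{Coulomb repulsion of Poisson points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $d\ge3$, place a unit charge at each point of a standard Poisson process in $\R^d$, against a uniform neutralizing background, and move each charge with velocity equal to the Coulomb force on it, with or without Brownian noise. We construct this infinite system for all times, as a limit of periodic systems, with the full singular and long-range force. In dimensions $3$ and $4$ we find its large-scale fluctuations exactly: at time $t$ they are the initial ones multiplied by $e^{-\kappa t}$, where $\kappa$ is the area of the unit sphere. So the points are not hyperuniform at any finite time. In contrast, every limit $\mu_\infty$ as $t\to\infty$ is hyperuniform in the $L^1$ sense. In dimension $3$ it satisfies
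$$ \E\Big|\mu_\infty(B(0,R))-\tfrac43\pi R^3\Big|=o(R^{3/2}), $$
and its smooth linear statistics at scale $R$ fluctuate by $o(R)$. No assumption is made on the temperature or on the decay of correlations.
\end{abstract}

\noindent AMS 2020 subject classification: 60G55, 60K35, 82C22.

\medskip\noindent Key words: Coulomb force, Poisson process, infinite particle system, gradient flow, hyperuniformity.

\tableofcontents

\section{Introduction}

Let $d\ge3$. Let $\mu$ be a stationary point process of unit intensity in $\R^d$, viewed as a random counting measure. Its {\bf charge} is the signed measure $q=\mu-dx$, and we write $q(\varphi)=\int\varphi\,dq$. For a test function $\varphi$ put $\varphi_R(x)=\varphi(x/R)$. If $\mu$ is a Poisson process then $q(\varphi_R)$ is of order $R^{d/2}$. Following Torquato and Stillinger \cite{TS}, a process whose fluctuations are of smaller order is called {\bf hyperuniform}. This is usually measured by the variance. We say that $\mu$ is {\bf $L^1$-hyperuniform} if
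$$ \E|q(\varphi_R)|=o(R^{d/2})\qquad\text{for every }\varphi\in C_c^\infty(\R^d). $$

A natural attempt to make Poisson points hyperuniform is to let them repel each other. The Coulomb force of a unit charge at the origin is $K(x)=x/|x|^d$. The total force of a Poisson process converges only conditionally, an observation that goes back to Chandrasekhar \cite{Ch}; Chatterjee, Peled, Peres and Romik \cite{CPPR} proved that it converges simultaneously at all points. Hawat, Mastrilli, Bardenet and Lachi\`eze-Rey \cite{HMBL} moved each Poisson point by one small step in this field, and proved that the step reduces the variance of smooth linear statistics. They also discussed iterating the step as a route to hyperuniformity.

This leaves two questions. Can the repulsion be run for all time, with the force recomputed as the points move? If so, does it make the points hyperuniform?

The first question is not covered by the classical theory of infinite gradient systems, due to Lang \cite{Lang} and Fritz \cite{Fritz}, which concerns short-range forces. Osada and Osada \cite{OO} constructed infinite systems of Brownian particles with Coulomb interaction, started from typical configurations of an equilibrium Coulomb gas. A Poisson process is far from such an equilibrium. As for the second question, Klatt, Last, Lotz and Yogeshwaran \cite{KLLY} showed that sufficiently mixing displacements leave the large-scale variance unchanged, so the long range of the force has to be used. Hyperuniformity is delicate even in equilibrium; see Chatterjee \cite{Chat} for a hierarchical model in dimension $3$ and Lebl\'e \cite{Leb} for the planar gas.

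In this paper we answer the first question for all $d\ge3$, and the second, in the $L^1$ sense, for $d=3,4$. To define the dynamics, fix a smooth radial probability density $\rho$ which is positive exactly on the open unit ball. Put
$$ \nu=\rho*\rho,\qquad \chi(r)=\int_{|y|>r}\nu(y)\,dy,\qquad K_R(x)=\chi(|x|/R)K(x). $$
Thus $\chi$ decreases from $\chi(0)=1$ to $\chi(2)=0$. For a locally finite configuration $(z_j)$ of distinct points, the {\bf force} on $z_i$ is
\begin{equation}\label{eq:force}
f_i=\lim_{n\to\infty}\sum_{j\ne i}K_{2^n}(z_i-z_j),
\end{equation}
provided the limit exists. The background does not appear in \eqref{eq:force} because $K_R$ is odd.

\begin{defi}\label{def:flow}
Let $\theta\ge0$. A {\bf Coulomb flow} at temperature $\theta$ is a random family of pairs of continuous paths $(z_i(t),W_i(t))_{t\ge0}$, whose law is invariant under translating all the $z_i$, such that:\\
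(a) the points $z_i(0)$ form a standard Poisson process;\\
(b) $W_i(0)=0$, and for each $t\ge0$, given the whole family up to time $t$, the paths $W_i(t+\cdot)-W_i(t)$ are independent standard Brownian motions;\\
(c) almost surely the forces $f_i(t)$ are defined for almost every $t$, are locally square integrable in $t$, and satisfy
\begin{equation}\label{eq:flow}
z_i(t)=z_i(0)+\int_0^tf_i(s)\,ds+\sqrt{2\theta}\,W_i(t)\qquad\text{for all }i\text{ and }t.
\end{equation}
\end{defi}

The case $\theta=0$ is deterministic repulsion. For an integer $L\ge5$, the {\bf periodic flow} is the solution of \eqref{eq:flow} for $N=L^d$ particles on the torus $\T_L=\R^d/L\Z^d$, started from independent uniform points. We also regard it as a periodic system in $\R^d$. It is uniquely defined for all times (Section \ref{sec:energy}).

\begin{prop}[Existence]\label{prop:exist}
For every $d\ge3$ and $\theta\ge0$, the periodic flows are tight as $L\to\infty$, and each of their limits in distribution is a Coulomb flow.
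\end{prop}

Fix any such limit. Let $\mu_t=\sum_i\delta_{z_i(t)}$ and $q_t=\mu_t-dx$, and let $\kappa$ be the surface area of the unit sphere in $\R^d$. The laws of the $\mu_t$ are tight, since they have unit intensity. By a {\bf final state} we mean a limit in distribution $\mu_\infty$ of $\mu_{t_n}$ along some sequence $t_n\to\infty$. Our main result is the following.

\begin{thm}[Relaxation and hyperuniformity]\label{thm:main}
Let $d\ge3$, $\theta\ge0$ and $\varphi\in C_c^\infty(\R^d)$. The asymptotics below are as $R\to\infty$.

\noindent(i) For every $t\ge0$,
$$ \E\big|q_t(\varphi_R)-e^{-\kappa t}q_0(\varphi_R)\big|=o(R^{d-2}). $$
Hence for $d=3,4$ the variable $R^{-d/2}q_t(\varphi_R)$ converges in distribution to a centered Gaussian with variance $e^{-2\kappa t}\int\varphi^2$.

\noindent(ii) Every final state is a simple stationary point process of unit intensity, and its charge satisfies
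$$ \E|q_\infty(\varphi_R)|=o(R^{d-2}). $$
Hence for $d=3,4$ every final state is $L^1$-hyperuniform.

\noindent(iii) For $d=3$, with $B_R=B(0,R)$, we have
$$ \E\big|q_t(B_R)-e^{-4\pi t}q_0(B_R)\big|=o(R^{3/2}),\qquad \E|q_\infty(B_R)|=o(R^{3/2}). $$

\noindent(iv) If $\theta=0$, then in every final state the force on every point is almost surely zero.
\end{thm}

The main ingredient is an estimate for the periodic flow which is uniform in both the time and the number of particles. For matrices we write $A:B=\sum_{a,b}A_{ab}B_{ab}$.

\begin{thm}[The charge is a double divergence]\label{thm:stress}
There is a constant $C=C(d,\theta)$ with the following property. For every $L\ge5$ and $t\ge0$ there is a random matrix-valued measure $\Theta$ on $\T_L$, jointly stationary with the periodic flow, such that $\E|\Theta|(\T_L)\le CL^d$ and
$$ \E\Big|q_t(\varphi)-e^{-\kappa t}q_0(\varphi)-\int\nabla^2\varphi:d\Theta\Big|^2\le\frac\theta\kappa\int|\nabla\varphi|^2 $$
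for all $\varphi\in C^2(\T_L)$. In particular
\begin{equation}\label{eq:uniform}
\E\big|q_t(\varphi)-e^{-\kappa t}q_0(\varphi)\big|\le C\|\nabla^2\varphi\|_{1}+\sqrt{\theta/\kappa}\,\|\nabla\varphi\|_{2}.
\end{equation}
\end{thm}

\paragraph{Further remarks.}
{\bf (i)} Here is what we do not prove. We do not show that the Coulomb flow is unique, or that there is only one final state. The bounds in Theorem \ref{thm:main} are on first moments, and we do not show that the \emph{variance} of $q_\infty(\varphi_R)$ is $o(R^d)$. For $d\ge5$ our error term does not decide hyperuniformity. We treat the continuous-time dynamics only, and not the discrete iteration of \cite{HMBL}.
\\
{\bf (ii)} At finite times the negative answer does hold for the variance. By part (i) and Fatou's lemma, for $d=3,4$ we have $\liminf_R R^{-d}\operatorname{Var}q_t(\varphi_R)\ge e^{-2\kappa t}\int\varphi^2$.
\\
{\bf (iii)} For $d=3$, \eqref{eq:uniform} shows that smooth statistics at a scale $R\ge1$ drop from order $R^{3/2}$ to $O(R)$ by time $(\log R)/8\pi$, and stay there. This holds however large the torus is.
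\\
{\bf (iv)} Exponential relaxation of charge is the classical prediction for a conductor; see Martin \cite{Martin} for the physics of screening. Our tools are also known ones. The energy bound uses Onsager's smearing of charges \cite{Ons}, in the form used by Rougerie and Serfaty \cite{RS}. Writing the Coulomb force as the divergence of the Maxwell stress tensor, and bounding that tensor by the energy, is the basis of Serfaty's work on mean-field limits \cite{Ser}. Spreading a pair force along the segment between the two particles is due to Irving and Kirkwood \cite{IK}. Constructing infinite dynamics from stationary bounds and compactness goes back to Lanford, Lebowitz and Lieb \cite{LLL}.

\paragraph{A reading guide.}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:outline} explains the argument. Section \ref{sec:derive} lists four properties of $\mu_t$ and deduces Theorem \ref{thm:main} from them. Sections \ref{sec:energy} and \ref{sec:stress} establish these properties on the torus and prove Theorem \ref{thm:stress}. Section \ref{sec:limit} passes to infinite volume and proves Proposition \ref{prop:exist}.

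\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on $d$, $\theta$ and $\rho$. We write $Q=(0,1)^d$, $\rho_h=h^{-d}\rho(\cdot/h)$, $\nu_h=h^{-d}\nu(\cdot/h)$ and $\hat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}dx$. Point processes carry the vague topology.

Let $g(x)=|x|^{2-d}/(d-2)$, so that $K=-\nabla g$ and $-\Delta g=\kappa\delta_0$. Put
$$ w=g-g*\nu,\qquad w(0)=+\infty. $$
By Newton's shell theorem, $w\ge0$, $w$ vanishes outside $B(0,2)$, and $K_R=K-K*\nu_R$. In particular $K_1=-\nabla w$. Since $g*\nu$ is bounded,
\begin{equation}\label{eq:pair}
|x|\,|K_1(x)|\le C\big(w(x)+1_{\{|x|\le2\}}\big).
\end{equation}
Moreover $K_{2R}-K_R=R^{1-d}k(\cdot/R)$, where $k=K_2-K_1$ is odd, smooth and compactly supported. For a configuration $\mu$ define
$$ u_R(x)=\int(K_{2R}-K_R)(x-y)\,\mu(dy). $$
Then \eqref{eq:force} reads
\begin{equation}\label{eq:dyadic}
f_i=\sum_{j\ne i}K_1(z_i-z_j)+\sum_{n\ge0}u_{2^n}(z_i).
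\end{equation}

We use three standard facts on stationary random measures; see \cite[Chapters 8, 12 and 13]{DVJ}.

\begin{lem}\label{lem:standard}
(a) Let $\Theta$ be a stationary signed random measure with $\E|\Theta|(Q)<\infty$. If $h$ is continuous and compactly supported and $\int h=0$, then $\E|\int h(x/R)\,d\Theta|=o(R^d)$.

\noindent(b) Let $\mu$ be stationary with unit intensity and $\E\mu(Q)^2<\infty$. There is a measure $S$ with $\sup_\xi S(B(\xi,1))<\infty$ such that $\E q(\psi)^2=\int|\hat\psi|^2dS$. This holds for Schwartz functions $\psi$, for indicators of balls, and for their linear combinations.

\noindent(c) For a stationary family of paths $(z_i)$, a time $t$, and nonnegative translation-invariant marks $a_i$,
$$ \E\sum_{i:\,z_i(t)\in Q}a_i=\E\sum_{i:\,z_i(0)\in Q}a_i . $$
\end{lem}

Part (a) is the mean ergodic theorem for boxes, applied to step functions approximating $h$; it does not require ergodicity. Part (b) is the existence of the spectral measure, and part (c) is the mass transport principle.

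\section{Proof outlines}\label{sec:outline}

Pretend that the charges are smooth and $\theta=0$. The electric field $V$ is a gradient with $\dv V=\kappa q$, and $\partial_t\mu=-\dv(\mu V)$. Write $\mu=1+q$. The contribution of the constant $1$ is $-\dv V=-\kappa q$. The contribution of $q$ involves
$$ qV=\kappa^{-1}V\dv V=\kappa^{-1}\dv\big(V\otimes V-\tfrac12|V|^2I\big). $$
So $\partial_tq=-\kappa q+\dv\dv\Theta$, where $\Theta$ is bounded by the energy density.

The mean energy of the initial points is finite when $d\ge3$, and it never exceeds its initial value. Therefore $\Theta$ is bounded in $L^1$ for all time. Testing against $\varphi_R$ puts two derivatives on $\varphi_R$ and gives an error of order $R^{d-2}$. For $d=3$ this is below the Poisson fluctuation $R^{d/2}$. For $d=4$ the two orders agree, and the ergodic theorem gives the missing $o(1)$.

The same estimate is what makes the infinite system exist. The force from distance about $R$ is itself a linear statistic, and \eqref{eq:uniform} shows that it is $O(R^{-1/2})$ at all times. So the series \eqref{eq:dyadic} converges uniformly in the volume, and no additional force from infinity appears in the limit.

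\section{Derivation of Theorem \ref{thm:main}}\label{sec:derive}

Let $(\mu,\mu^\circ)$ be jointly stationary point processes of unit intensity, with charges $q,q^\circ$, and let $s\in[0,1]$. Call $(\mu,\mu^\circ,s)$ {\bf admissible} with constant $C_0$ if the following hold.

\begin{itemize}
\item[(A1)] Writing $\mu=\sum_i\delta_{z_i}$, we have $\E\mu(Q)^2\le C_0$ and
$$\E\sum_{i:\,z_i\in Q}\ \sum_{j\neq i}w(z_i-z_j)\le C_0.$$
\item[(A2)] $\E q(\psi*\rho)^2\le C_0\sup_\xi|\xi|^2|\hat\psi(\xi)|^2$ for all $\psi\in C_c^\infty$.
\item[(A3)] On an extension of the probability space there is a jointly stationary matrix-valued measure $\Theta$ with $\E|\Theta|(Q)\le C_0$, such that for all $\varphi\in C_c^\infty$,
$$ \E\Big|q(\varphi)-sq^\circ(\varphi)-\int\nabla^2\varphi:d\Theta\Big|^2\le\frac\theta\kappa\int|\nabla\varphi|^2 . $$
\item[(A4)] $\E\sup_Q|u_R|\le C_0R^{-1/2}$ for $R=1,2,4,\dots$
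\end{itemize}

By (A1), $\mu$ is simple. By (A4) and \eqref{eq:dyadic}, almost surely the force on each of its points is defined.

\begin{lem}[Closedness]\label{lem:closed}
A limit in distribution of admissible triples with a common constant is admissible with that constant. This remains true if the $n$th triple satisfies (A3) only for $\varphi$ supported in a ball $B(0,r_n)$, where $r_n\to\infty$.
\end{lem}

\begin{proof}
The bound on second moments preserves the intensity of $\mu$. (The process $\mu^\circ$ will always be Poisson in the limit.) The positive and negative parts of the entries of the measures $\Theta$ have bounded intensity, so they are tight. Pass to a subsequence along which they converge jointly with the point processes. Joint stationarity is preserved. In (A1)--(A4), every quantity under an expectation is a nonnegative lower semicontinuous function of the measures involved. So Fatou's lemma applies.
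\end{proof}

\begin{lem}[Continuity of the force]\label{lem:cont}
Let $\mu^n\to\mu$ in probability, where all these stationary processes are simple and satisfy (A4) with one constant. Let $z^n$ be a random point of $\mu^n$ and $z$ a random point of $\mu$, with $z^n\to z$ in probability. Then the force on $z^n$ converges in probability to the force on $z$.
\end{lem}

\begin{proof}
Since $\mu$ is simple, the first sum in \eqref{eq:dyadic} converges, and so does each term $u_{2^m}$. For any fixed ball $B$, (A4) gives
$$ \E\sup_B\sum_{m\ge M}|u_{2^m}|\le C_B\,2^{-M/2}, $$
both for $\mu$ and for every $\mu^n$. Choose $B$ to contain $z$ and the $z^n$ with high probability, and then choose $M$ large.
\end{proof}

In Section \ref{sec:limit} we prove the following, together with Proposition \ref{prop:exist}.

\begin{prop}\label{prop:adm}
For every limit of the periodic flows and every $t\geq 0$, the triple $(\mu_t,\mu_0,e^{-\kappa t})$ is admissible, with a constant depending only on $d,\theta,\rho$. Also
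\begin{equation}\label{eq:diss}
\E\sum_{i:\,z_i(0)\in Q}\int_0^t|f_i(s)|^2ds\le C(1+\theta t).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:adm} and Lemma \ref{lem:closed}, each final state belongs to an admissible triple $(\mu_\infty,\mu^\circ,0)$. So for (i)--(iii) it is enough to study an admissible triple $(\mu,\mu^\circ,s)$ in which $\mu^\circ$ is Poisson.

\medskip\noindent{\bf Parts (i) and (ii).}
We have $\nabla^2\varphi_R=R^{-2}(\nabla^2\varphi)(\cdot/R)$ and $\int\nabla^2\varphi=0$. By Lemma \ref{lem:standard}(a),
$$ \E\Big|\int\nabla^2\varphi_R:d\Theta\Big|=o(R^{d-2}). $$
Also $\|\nabla\varphi_R\|_2=O(R^{(d-2)/2})=o(R^{d-2})$. Thus (A3) gives
$$\E|q(\varphi_R)-sq^\circ(\varphi_R)|=o(R^{d-2}).$$
For $d\le4$ we have $d-2\le d/2$. The Gaussian limit then follows from the central limit theorem for the Poisson process.

\medskip\noindent{\bf Part (iii).}
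Let $S$ be the spectral measure of $\mu$. By density, (A2) holds for Schwartz functions. Apply it with $\hat\psi(\xi)=\eta(\xi)(|\xi|^2+\varepsilon^2)^{-1/2}$, where $\eta$ is a smooth radial cutoff equal to $1$ on the unit ball. On that ball $\hat\rho\ge\cos1$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:spectral}
S(\{0\})=0,\qquad \int_{|\xi|\le1}|\xi|^{-2}\,dS<\infty .
\end{equation}

Now let $d=3$. Fix $M\ge1$, put $h=M\sqrt R$, and split
$$ 1_{B_R}=\varphi+\psi,\qquad \varphi=1_{B_R}*\rho_h . $$
The gradient of $1_{B_R}$ has total variation $4\pi R^2$. So both $\|\nabla^2\varphi\|_1$ and $\|\nabla\varphi\|_2^2$ are at most $CR^2/h$. By (A3),
\begin{equation}\label{eq:smoothpart}
\E|q(\varphi)-sq^\circ(\varphi)|\le CR^{3/2}/M+CR .
\end{equation}
The Fourier transform of $1_{B_R}$ is $4\pi|\xi|^{-3}(\sin R|\xi|-R|\xi|\cos R|\xi|)$, which is at most $CR|\xi|^{-2}$ in absolute value. Also $|1-\hat\rho(h\xi)|\le C\min(1,|h\xi|^2)$. Therefore
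$$ \E q(\psi)^2\le CR^2\int_{|\xi|>1}\frac{dS}{|\xi|^4}+CR^2h^2\int_{|\xi|\le1}\min\big(|h\xi|^{2},|h\xi|^{-2}\big)\frac{dS}{|\xi|^2}. $$
The first integral is finite by Lemma \ref{lem:standard}(b). The second tends to $0$ as $h\to\infty$, by \eqref{eq:spectral} and dominated convergence. So for fixed $M$ we have $\E q(\psi)^2=o(R^3)$. Also $\E q^\circ(\psi)^2=\int\psi^2=O(R^2h)=o(R^3)$. With \eqref{eq:smoothpart} this gives
$$ \limsup_{R\to\infty}R^{-3/2}\,\E|q(B_R)-sq^\circ(B_R)|\le C/M . $$
Since $M$ is arbitrary, (iii) follows.

\medskip\noindent{\bf Part (iv).}
Let $\theta=0$, let $\mu_{t_n}\to\mu_\infty$, and put $D(t)=\E\sum_{z_i(t)\in Q}|f_i(t)|^2$. By Lemma \ref{lem:standard}(c) and \eqref{eq:diss}, $D$ is integrable on $[0,\infty)$. Hence $\varepsilon_n=\int_{t_n}^{t_n+1}D\to0$. Choose $s_n\in[t_n,t_n+1]$ with $D(s_n)\le\varepsilon_n$.

By the Cauchy--Schwarz inequality, the expected total displacement per unit volume between times $t_n$ and $s_n$ is at most $\sqrt{\varepsilon_n}$. So $\E|\mu_{s_n}(\varphi)-\mu_{t_n}(\varphi)|\to0$ for every $\varphi\in C_c^\infty$, and $\mu_{s_n}\to\mu_\infty$ in distribution. Realize this convergence almost surely by Skorokhod's theorem. Each point of $\mu_\infty$ is a limit of points of $\mu_{s_n}$. The forces on those points tend to $0$ in probability, because $D(s_n)\to0$. Lemma \ref{lem:cont} completes the proof.
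\end{proof}

\section{The energy of the periodic flow}\label{sec:energy}

Fix $L\ge5$ and $N=L^d$. Let $G$ be the Green function of $\T_L$, defined by
$$ -\Delta G=\kappa(\delta_0-1/N),\qquad \int_{\T_L}G=0 . $$
Comparing Laplacians and means gives
\begin{equation}\label{eq:split}
G=G*\nu+w-\frac1N\int w .
\end{equation}
In the same way, $-\nabla G+\nabla G*\nu_R$ is the periodization of $K_R$. As $R\to\infty$, $\nabla G*\nu_R\to0$ uniformly. The periodic images of a particle exert no net force on it, by oddness. So for a periodic configuration the force \eqref{eq:force} equals
$$ f_i=-\nabla_{z_i}H,\qquad H=\frac12\sum_{i\ne j}G(z_i-z_j), $$
where the indices now run over the $N$ particles on the torus.

Define the smeared density and the smeared field by
$$ m=\mu*\rho,\qquad V=-\nabla G*m,\qquad\text{so that}\qquad \dv V=\kappa(m-1). $$
We have $\sum_{i,j}(G*\nu)(z_i-z_j)=\kappa^{-1}\int|V|^2$. Also
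$$ (G*\nu)(0)=\frac\kappa N\sum_{\xi\in(2\pi/L)\Z^d\setminus\{0\}}\frac{|\hat\rho(\xi)|^2}{|\xi|^2}\le C, $$
since $d\ge3$. Thus \eqref{eq:split} gives Onsager's inequality
\begin{equation}\label{eq:onsager}
2H\ge\kappa^{-1}\int_{\T_L}|V|^2+\sum_{i\ne j}w(z_i-z_j)-CN .
\end{equation}

\begin{lem}\label{lem:energy}
The periodic flow exists for all times, is unique, and has no collisions. For all $t\geq 0$,
\begin{equation}\label{eq:dissL}
\E\sum_i\int_0^t|f_i(s)|^2ds\le CN(1+\theta t),
\end{equation}
and at time $t$ we have
\begin{equation}\label{eq:bounds}
\E|V(0)|^2\le C,\qquad \E\sum_{i\ne j}w(z_i-z_j)\le CN,\qquad \E\mu(B(0,3))^2\le C.
\end{equation}
\end{lem}

\begin{proof}
The drift is smooth away from collisions, so there is a unique solution up to the first collision. By \eqref{eq:onsager}, $H\ge-CN$, and $H\to\infty$ at a collision. Write $H_t$ for the energy at time $t$. Then $H_0$ is integrable, and $\E H_0=0$ because $G$ has mean zero.

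Away from collisions $\Delta_{z_i}H=\kappa(N-1)/N\le\kappa$. Let $\tau$ be the first time at which $H\ge M$. It\^o's formula gives
$$ \E H_{t\wedge\tau}+\E\sum_i\int_0^{t\wedge\tau}|f_i|^2ds\le\theta\kappa Nt . $$
Letting $M\to\infty$ excludes collisions and proves \eqref{eq:dissL}.

Next we claim that $\E H_t\le0$. For $\theta=0$ this holds because $H_t$ decreases. For $\theta>0$, the flow is a non-explosive gradient diffusion, so it preserves the probability measure $\pi=Z^{-1}e^{-H/\theta}\lambda$, where $\lambda$ is the uniform probability measure on $\T_L^N$. Let $P_t$ be the law at time $t$, so that $P_0=\lambda$. The relative entropy
$$ \operatorname{Ent}(P_t\,|\,\pi)=\operatorname{Ent}(P_t\,|\,\lambda)+\theta^{-1}\E H_t+\log Z $$
is nonincreasing in $t$, and equals $\log Z$ at $t=0$. Since $\operatorname{Ent}(P_t\,|\,\lambda)\ge0$, the claim follows.

The law of the flow is translation invariant. So \eqref{eq:onsager} yields the first two bounds in \eqref{eq:bounds}. For the third, note that $\mu*\nu=1+\kappa^{-1}\dv(V*\rho)$ has a bounded second moment. Since $\nu$ is bounded below on the unit ball, $\E\mu(B(0,1))^2\le C$. Now cover $B(0,3)$ by unit balls.
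\end{proof}

\section{The stress tensor}\label{sec:stress}

\subsection{Proof of Theorem \ref{thm:stress}}

Let $\ell_{x,y}$ denote the uniform probability measure on the short segment from $x$ to $y$. For every vector $v$,
\begin{equation}\label{eq:segment}
\big(\nabla\varphi(y)-\nabla\varphi(x)\big)\cdot v=\int\nabla^2\varphi:\big(v\otimes(y-x)\big)\,d\ell_{x,y}.
\end{equation}

Fix a time. We will show that the drift of $q(\varphi)$ satisfies
\begin{equation}\label{eq:drift}
\sum_i\nabla\varphi(z_i)\cdot f_i+\theta\sum_i\Delta\varphi(z_i)=-\kappa q(\varphi)+\int\nabla^2\varphi:d\Sigma ,
\end{equation}
where $\Sigma$ is a matrix-valued measure. It does not depend on $\varphi$, it is a translation-equivariant function of the configuration, and $\E|\Sigma|(\T_L)\le CN$. The term $\theta\sum_i\Delta\varphi(z_i)$ contributes $\theta I\mu$ to $\Sigma$.

Since $\nabla(G*\nu)(0)=0$, \eqref{eq:split} gives
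$$ f_i=\sum_{j\ne i}K_1(z_i-z_j)+\int\rho(y-z_i)V(y)\,dy . $$
Using $m=1+\kappa^{-1}\dv V$, we get $\sum_i\nabla\varphi(z_i)\cdot f_i=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac12\sum_{i\ne j}\big(\nabla\varphi(z_i)-\nabla\varphi(z_j)\big)\cdot K_1(z_i-z_j),\\
I_2&=\sum_i\int\rho(y-z_i)\big(\nabla\varphi(z_i)-\nabla\varphi(y)\big)\cdot V(y)\,dy,\\
I_3&=\kappa^{-1}\int(\nabla\varphi\cdot V)\dv V,\\
I_4&=\int\nabla\varphi\cdot V .
\end{align*}
We treat these in turn, using \eqref{eq:bounds}.

By \eqref{eq:segment}, $I_1$ is the integral of $\nabla^2\varphi$ against a measure of total variation at most $\sum_{i\ne j}|z_i-z_j|\,|K_1(z_i-z_j)|$. By \eqref{eq:pair}, its expectation is at most $CN$.

By \eqref{eq:segment} again, $I_2$ has the same form, with total variation at most $\int|V|\,m$. Since $m(x)\le C\mu(B(x,1))$, the Cauchy--Schwarz inequality bounds its expectation by $CN$.

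Since $V$ is a smooth gradient, $V\dv V=\dv(V\otimes V-\frac12|V|^2I)$. Hence
$$ I_3=-\kappa^{-1}\int\nabla^2\varphi:\big(V\otimes V-\tfrac12|V|^2I\big), $$
and the expected total variation is again at most $CN$.

Finally,
$$ I_4=-\kappa\int\varphi\,(m-1)=-\kappa q(\varphi)-\kappa\sum_i(\varphi*\rho-\varphi)(z_i). $$
As $\rho$ is even, Taylor's formula gives
$$ (\varphi*\rho-\varphi)(z)=\int\rho(y)\int_0^1(1-r)\,\nabla^2\varphi(z+ry):(y\otimes y)\,dr\,dy . $$
So the last sum contributes a measure of total variation at most $CN$. This proves \eqref{eq:drift}.

Let $\Sigma_s$ be the measure obtained at time $s$, and put
$$ \Theta=\int_0^te^{-\kappa(t-s)}\,\Sigma_s\,ds . $$
Then $\E|\Theta|(\T_L)\le CN$, uniformly in $t$. It\^o's formula for $e^{\kappa t}q_t(\varphi)$ gives
$$ q_t(\varphi)-e^{-\kappa t}q_0(\varphi)-\int\nabla^2\varphi:d\Theta=\sqrt{2\theta}\sum_i\int_0^te^{-\kappa(t-s)}\nabla\varphi(z_i(s))\cdot dW_i(s). $$
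At each time the particles have unit intensity. So the second moment of the right side is
$$ 2\theta\int_0^te^{-2\kappa(t-s)}ds\int|\nabla\varphi|^2\le\frac\theta\kappa\int|\nabla\varphi|^2 . $$
By stationarity, $\E|\Theta|$ is a multiple of Lebesgue measure, and \eqref{eq:uniform} follows. \qed

\subsection{The force from distant particles}

\begin{lem}\label{lem:far}
For the periodic flow, at any time and for every $R\ge1$,
$$\E\sup_Q|u_R|\le CR^{-1/2}.$$
\end{lem}

\begin{proof}
Fix $x$ and a multi-index $\alpha$ with $|\alpha|\le d$. Each component of $\partial^\alpha u_R(x)$ equals $q_t(\psi)$, where $\psi$ is the periodization of a component of
$$ y\mapsto R^{1-d-|\alpha|}(\partial^\alpha k)\big((x-y)/R\big). $$
Here we used that this function has integral zero.

Periodization does not increase the $L^1$ norm, so $\|\nabla^2\psi\|_1\le C/R$. For any Schwartz function $F$, and all $R$ and $L$, we have
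$$ L^{-d}\sum_{\xi\in(2\pi/L)\Z^d\setminus\{0\}}|F(R\xi)|\le C_FR^{-d}. $$
Parseval's identity therefore gives $\|\psi\|_2^2\le CR^{2-d}$ and $\|\nabla\psi\|_2^2\le CR^{-d}$.

The initial points are independent and uniform, so $\E q_0(\psi)^2=\|\psi\|_2^2$. By \eqref{eq:uniform},
$$ \E|\partial^\alpha u_R(x)|\le C\big(R^{1-d/2}+R^{-1}+R^{-d/2}\big)\le CR^{-1/2}. $$
Now use the Sobolev inequality $\sup_Q|u|\le C\sum_{|\alpha|\le d}\int_Q|\partial^\alpha u|$.
\end{proof}

\begin{lem}\label{lem:admL}
View the periodic flow as a system in $\R^d$. Then $(\mu_t,\mu_0,e^{-\kappa t})$ satisfies (A1), (A2) and (A4), and it satisfies (A3) for $\varphi$ supported in $B(0,L/3)$. The constant does not depend on $L$ or $t$.
\end{lem}

\begin{proof}
Property (A1) follows from \eqref{eq:bounds}, (A3) from Theorem \ref{thm:stress}, and (A4) from Lemma \ref{lem:far}.

For (A2), write $q(\psi*\rho)=-\kappa^{-1}\int_{\R^d}\nabla\psi\cdot V$ and expand $V=\sum_\xi V_\xi e^{i\xi\cdot x}$. By stationarity the coefficients $V_\xi$ are uncorrelated. Hence
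$$ \E q(\psi*\rho)^2\le\kappa^{-2}\sum_\xi|\xi|^2|\hat\psi(\xi)|^2\,\E|V_\xi|^2\le\kappa^{-2}\,\E|V(0)|^2\sup_\xi|\xi|^2|\hat\psi(\xi)|^2 . \qedhere$$
\end{proof}

\section{The infinite-volume limit}\label{sec:limit}

In this section we prove Propositions \ref{prop:exist} and \ref{prop:adm}. A superscript $L$ refers to the periodic flow.

\paragraph{Tightness.}
Encode the flow as a marked point process in $\R^d$. Its points are the $z_i(0)$, and the mark of $z_i(0)$ is the pair of paths $(z_i-z_i(0),W_i)$, with the topology of locally uniform convergence. The intensity measure is the product of Lebesgue measure and the law of the mark of one particle. By \eqref{eq:flow} and \eqref{eq:dissL}, these laws are tight. So the marked processes are tight.

Take any limit. It is stationary. It satisfies Definition \ref{def:flow}(a), since $L^d$ uniform points of $\T_L$ converge to a Poisson process. In the periodic flow, condition (b) holds for the particles starting in any fixed bounded set, once $L$ is large. This is a statement of independence from the past, and it is preserved under convergence in distribution. So the limit satisfies (b).

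By Skorokhod's theorem we may assume that the convergence is almost sure. Label the particles of the limit by increasing $|z_i(0)|$. We may then label the periodic particles so that $(z_i^L,W_i^L)\to(z_i,W_i)$ locally uniformly for every $i$, and so that for large $L$ these account for all particles starting in any given bounded set.

\paragraph{The configuration at a fixed time.}
Fix $t$ and a ball $B$. By Lemma \ref{lem:standard}(c), the expected number of particles which lie in $B$ at time $t$ and have moved by more than $M$ is the volume of $B$ times the probability that one particle has moved by more than $M$. This tends to $0$ as $M\to\infty$, uniformly in $L$, and also for the limit. Hence $\mu_t$ is locally finite, and $\mu_t^L\to\mu_t$ in probability.

By Lemmas \ref{lem:admL} and \ref{lem:closed}, $(\mu_t,\mu_0,e^{-\kappa t})$ is admissible, with a constant independent of $t$. In particular the forces $f_i(t)$ are almost surely defined. By Lemma \ref{lem:cont},
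\begin{equation}\label{eq:conv}
f_i^L(t)\to f_i(t)\quad\text{in probability, for each }i\text{ and }t.
\end{equation}

\paragraph{The equation of motion.}
By Fubini's theorem, almost surely the forces are defined for almost every $t$. Also \eqref{eq:conv} gives local convergence in measure on the product of the probability space and the time axis. Passing to a subsequence, we may assume that almost surely $f_i^L(t)\to f_i(t)$ for all $i$ and almost every $t$. Fatou's lemma and \eqref{eq:dissL} then give \eqref{eq:diss}.

Fatou's lemma also shows that almost surely
$$ \liminf_L\int_0^T|f_i^L|^2dt<\infty\qquad\text{for all }i\text{ and all integers }T. $$
Fix such an outcome, and fix $i$ and $T$. Along a further subsequence, $f_i^L$ is bounded in $L^2[0,T]$ and converges almost everywhere to $f_i$. It therefore converges to $f_i$ in $L^1[0,T]$. So we may pass to the limit in
$$ z_i^L(t)=z_i^L(0)+\int_0^tf_i^L(s)\,ds+\sqrt{2\theta}\,W_i^L(t), $$
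which gives \eqref{eq:flow} on $[0,T]$. This verifies Definition \ref{def:flow}(c), and completes the proofs of Propositions \ref{prop:exist} and \ref{prop:adm}. \qed

\end{document}
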